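\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage{hyperref}
\calclayout

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\homd}{\mathsf Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\renewcommand{\L}{\operatorname{L}}
\newcommand{\Cc}{\operatorname{C}_c^\infty}

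\title[Transfer of regularity in the full range of exponents]{Transfer of regularity for kinetic equations in the full range of Lebesgue exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
For $(\partial_t+v\cdot\nabla_x)f=\nabla_v\cdot S_0+S_1$ we determine all exponents $p,m,q,r\in[1,\infty]$ for which $\|D_x^{1/3}f\|_r$ is controlled by $\|\nabla_vf\|_p$, $\|S_0\|_m$ and $\|S_1\|_q$. Apart from two scaling relations, the conditions are $p>1$, $m>1$ and $r<\infty$. In particular, the Bouchut--H\"ormander estimate holds with an integrable source $S_1$, and it applies to the kinetic $p$-Laplace equation for every $p\in(1,\infty)$. For $p=m=1$ and $S_1=0$, where it fails, we show that one third of a derivative is gained in the $\L^1$-based Besov space with summability index $\beta$ if $\beta>3$, and not if $\beta<3$.
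\end{abstract}

\maketitle

\section{Introduction}

A function $f\colon\R^{1+2d}\to\R$ which is regular in the velocity $v$ becomes regular in the position $x$ once its transport term is under control. At the scale of weak solutions this control takes the form
\begin{equation}\label{eq:kin}
Yf:=(\partial_t+v\cdot\nabla_x)f=\nabla_v\cdot S_0+S_1,
\end{equation}
and the critical gain is $D_x^{1/3}=(-\Delta_x)^{1/6}$. We ask for which exponents
\begin{equation}\label{eq:main}
\|D_x^{1/3}f\|_r\le C\bigl(\|\nabla_vf\|_p+\|S_0\|_m+\|S_1\|_q\bigr),
\end{equation}
where $\|\cdot\|_p$ is the norm of $\L^p(\R^{1+2d})$.

The phenomenon was discovered by H\"ormander \cite{Hor}. Bouchut \cite{Bou} proved \eqref{eq:main} for $S_1=0$ and $p=m=r\in(1,\infty)$. His result was extended to scales of kinetic Sobolev spaces by Auscher, Imbert and Niebel \cite{AIN} and by Auscher and Niebel \cite{AN}; see \cite{Aus} for a further family of $\L^2$ inequalities. Using the critical trajectories of \cite{DMNZ}, Niebel \cite[Theorem 4.1]{Nie} proved \eqref{eq:main} in physical space for
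\[
p=m=r\in\Bigl(\frac{\homd}{\homd-1},\infty\Bigr),\qquad \frac1q=\frac1p+\frac1\homd,\qquad \homd:=4d+2 .
\]
In these works the velocity gradient and the flux $S_0$ have the same exponent.

Nonlinear diffusion requires $p\ne m$: for the kinetic $p$-Laplace equation one has $m=p'$. Dietert, Niebel and Zacher \cite{DNZ} obtained transfer of regularity in this setting when $2-\frac2{3d+2}<p<2+\frac2d$. They gain $s<\frac13$ derivatives in a Besov space, and their upper limit for $s$ is strictly below $\frac13$ unless $p=2$. Subcritical estimates which allow the exponents $1$ and $\infty$ can be found in \cite{Zhu}.

Our main result, Theorem \ref{thm:sob}, answers the question completely. For $p,m,q,r\in[1,\infty]$, the estimate \eqref{eq:main} holds if and only if
\begin{gather}
\frac3r=\frac2p+\frac1m,\qquad p>1,\quad m>1,\quad r<\infty,\label{eq:cond0}\\
\frac\homd q=1+\frac{d+1}p+\frac{3d+1}m.\label{eq:cond1}
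\end{gather}
If $S_1=0$, then \eqref{eq:cond0} alone is necessary and sufficient, and
\begin{equation}\label{eq:mult}
\|D_x^{1/3}f\|_r\le C\|\nabla_vf\|_p^{2/3}\|S_0\|_m^{1/3}.
\end{equation}
Thus $p$ and $m$ may be arbitrarily far apart, and one of them may be infinite. The value $q=1$ is also allowed. For instance,
\begin{equation}\label{eq:L1source}
\|D_x^{1/3}f\|_{\frac\homd{\homd-1}}\lesssim\|\nabla_vf\|_{\frac\homd{\homd-1}}+\|S_0\|_{\frac\homd{\homd-1}}+\|S_1\|_1 .
\end{equation}

For $p=m=1$ the Sobolev estimate is false, and one has to turn to Besov spaces. The known estimate \cite[Theorem 3.1 and Remark 3.3]{Nie} has summability index $\infty$. In Theorem \ref{thm:besov} we show that every index $\beta>3$ is admissible and that no index $\beta<3$ is. We do not decide the case $\beta=3$.

The positive part of the main result starts from H\"ormander's commutator argument, carried out along trajectories whose time and velocity scales are chosen independently. Their ratio is adapted to the level set under consideration, in the spirit of intrinsic scaling \cite{DiB,DNZ}. For $q=1$ we use in addition that a trajectory may run forwards or backwards in time, and we let it run into the half of a box which carries less of the mass of $|S_1|$. The Besov estimate rests on convexity, and the counterexamples come from martingales.

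Section \ref{sec:traj} contains the estimates along trajectories. The Besov estimate is proved in Section \ref{sec:besov}, and the Sobolev estimates in Section \ref{sec:sob}; these two sections can be read independently. All negative statements are proved in Section \ref{sec:sharp}.

Functions are real-valued and $d\ge1$. A \emph{triple} consists of Schwartz functions $f,S_0,S_1$ satisfying \eqref{eq:kin}, and we abbreviate $g=\nabla_vf$. The symbol $*$ always means convolution in $x$, $B_c$ is the ball of radius $c$ about $0$ in $\R^d$, and $\Delta_x^hf=f(t,x+h,v)-f(t,x,v)$. Implicit constants depend only on $d$, the exponents, and fixed auxiliary functions.

\section{Kinetic trajectories with two scales}\label{sec:traj}

\subsection{Averages and maximal functions}
For $z=(t,x,v)$ let $z\circ(s,y,w)=(t+s,x+y+sv,v+w)$. Lebesgue measure is invariant under inversion and under left and right translations of this group, and $Y,\nabla_v,\nabla_x$ commute with left translations. Put
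\[
R_{a,b,c}=\{(s,y,w):|s|<a,\ |w|<b,\ |y|<c\},\qquad R^\pm_{a,b,c}=R_{a,b,c}\cap\{\pm s>0\},
\]
and
\begin{align*}
\sA^\pm_{a,b,c}h(z)&=\fint_{R^\pm_{a,b,c}}|h(z\circ\zeta)|\dd\zeta,\\
\sB_{b,c}h(z)&=\int_0^1\fint_{B_b}\fint_{B_c}|h(t,x+y,v+\theta w)|\dd y\dd w\dd\theta .
\end{align*}
These averages preserve the $\L^1$ norm. Let $M_x$, $M_v$ and $M_Y$ be the Hardy--Littlewood maximal operators in $x$, in $v$, and along the lines $s\mapsto(t+s,x+sv,v)$. Both averages are bounded by $2\cM h$, where
\[
\cM h:=M_YM_vM_xh+M_vM_xh .
\]
The measure-preserving map $(t,x,v)\mapsto(t,x+tv,v)$ conjugates $M_Y$ to the maximal operator in $t$. Hence the Fefferman--Stein inequality \cite{FS} gives
\begin{equation}\label{eq:FS}
\Bigl\|\Bigl(\sum_j|\cM h_j|^2\Bigr)^{1/2}\Bigr\|_\ell\lesssim\Bigl\|\Bigl(\sum_j|h_j|^2\Bigr)^{1/2}\Bigr\|_\ell,\qquad1<\ell<\infty,
\end{equation}
and the same holds for $M_x$.

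\subsection{Estimates along trajectories}
Starting from $z$, we change the velocity by $w$ and then follow the free flow for a time $s$. The endpoint is $z_{s,w}=(t+s,x+s(v+w),v+w)$, and
\begin{equation}\label{eq:chain}
\partial_s[h(z_{s,w})]=(Yh)(z_{s,w}),\qquad\nabla_w[h(z_{s,w})]=(s\nabla_xh+\nabla_vh)(z_{s,w}).
\end{equation}
For $\varphi\in\Cc(B_{4c})$ set $\|\varphi\|_{c,k}=\max_{0\le i\le k}c^{d+i}\|\nabla^i\varphi\|_\infty$. Given a triple, set
\[
\sE^\pm_{a,b,c}=b\,(\sB_{b,5c}+\sA^\pm_{a,b,5c})g+\frac ab\,\sA^\pm_{a,b,5c}S_0+a\,\sA^\pm_{a,b,5c}S_1 .
\]

\begin{lemma}\label{lem:path}
Let $\omega\in\Cc((0,1)\times B_1)$, $a,b>0$, $c\ge ab$ and $\varphi\in\Cc(B_{4c})$. For either sign, $u=\varphi*f$ satisfies
\[
\Bigl|\iint\omega(\sigma,\eta)\bigl[u(z_{\pm a\sigma,b\eta})-u(z)\bigr]\dd\sigma\dd\eta\Bigr|\lesssim_\omega\|\varphi\|_{c,1}\,\sE^\pm_{a,b,c}(z).
\]
\end{lemma}

\begin{proof}
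Write $s=\pm a\sigma$ and $w=b\eta$. The first leg,
\[
u(z_{0,w})-u(z)=\int_0^1w\cdot(\varphi*g)(t,x,v+\theta w)\dd\theta,
\]
produces the term $b\,\sB_{b,5c}g$. By \eqref{eq:kin} and \eqref{eq:chain}, the second leg $u(z_{s,w})-u(z_{0,w})$ equals
\[
\int_0^s\Bigl(\nabla_w\cdot\bigl[(\varphi*S_0)(z_{\tau,w})\bigr]-\tau\bigl(\nabla_x\cdot(\varphi*S_0)\bigr)(z_{\tau,w})+(\varphi*S_1)(z_{\tau,w})\Bigr)\dd\tau .
\]
In the first term we integrate by parts in $w$, which costs $b^{-1}$. In the second the derivative falls on $\varphi$, which costs $|\tau|/c\le b^{-1}$. Since $|\tau w|\le c$, the sources are evaluated only in $z\circ R^\pm_{a,b,5c}$. The claim follows.
\end{proof}

From now on $\omega$ is fixed, with $\omega\ge0$ and $\iint\omega=1$.

\begin{lemma}\label{lem:comm}
Let $c=ab$ and $\Theta\in\Cc(B_{4c};\R^d)$. For either sign,
\[
|(c\,\nabla\cdot\Theta)*f|\lesssim\|\Theta\|_{c,2}\,\sE^\pm_{a,b,c}.
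\]
\end{lemma}

\begin{proof}
Let $U=\Theta*f$ and $u=c\,\nabla_x\cdot U$, and keep $s=\pm a\sigma$, $w=b\eta$. By Lemma \ref{lem:path} it is enough to bound $\iint\omega\,u(z_{s,w})\dd\sigma\dd\eta$. From \eqref{eq:chain},
\[
u(z_{s,w})=\pm\sigma^{-1}\Bigl(\nabla_\eta\cdot\bigl[U(z_{s,w})-U(z)\bigr]-b\,(\nabla_v\cdot U)(z_{s,w})\Bigr).
\]
The last term is controlled by $b\,\sA^\pm_{a,b,5c}g$. In the first we integrate by parts and use Lemma \ref{lem:path} with the weights $\sigma^{-1}\partial_{\eta_i}\omega$.
\end{proof}

\subsection{Dyadic pieces and kinetic mollification}
Fix a radial $\phi\in\Cc(B_1)$ with $\phi\ge0$ and $\int\phi=1$, and let $\psi=\Delta\phi$. For a kernel $\varphi$ on $\R^d$ write $\varphi_j=8^{jd}\varphi(8^j\cdot)$, $j\in\Z$. We define
\[
u_j=2^j\psi_j*\psi_j*f,\qquad F=\Bigl(\sum_j|u_j|^2\Bigr)^{1/2},\qquad\cG h=\Bigl(\sum_j|\cM(\psi_j*h)|^2\Bigr)^{1/2}.
\]
As $f$ is a Schwartz function, $\|u_j\|_\ell\le C_f2^{-|j|}$ for $1\le\ell\le\infty$. By \eqref{eq:FS} and the Littlewood--Paley inequality $\|(\sum_j|\psi_j*h|^2)^{1/2}\|_\ell\lesssim\|h\|_\ell$, see \cite[Theorem 6.1.2]{Gra1}, the operator $\cG$ is bounded on $\L^\ell$ for $1<\ell<\infty$.

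Let $(P_j)$ be a smooth homogeneous Littlewood--Paley decomposition in $x$ with ratio $8$, the symbol of $P_0$ being supported in $0<|\xi|\le1$. There $\widehat\psi(\xi)=-|\xi|^2\int\phi(x)\cos(x\cdot\xi)\dd x$ does not vanish. Thus $2^jP_jf=\Lambda_j*u_j$ for a Schwartz kernel $\Lambda$, and $2^j|P_jf|\lesssim M_xu_j$. The square function characterisation of Sobolev norms \cite[Section 1.3]{Gra2} yields
\begin{equation}\label{eq:LP}
\|D_x^{1/3}f\|_r\approx\Bigl\|\Bigl(\sum_j4^j|P_jf|^2\Bigr)^{1/2}\Bigr\|_r\lesssim\|F\|_r,\qquad1<r<\infty .
\end{equation}
Moreover,
\[
\|\Delta_x^hf\|_1\lesssim\sum_j\min\{1,8^j|h|\}2^{-j}\|u_j\|_1,\qquad\|u_j\|_1\lesssim2^j\fint_{|h|<8^{-j}}\|\Delta_x^hf\|_1\dd h,
\]
so that, for $1\le\beta<\infty$,
\begin{equation}\label{eq:besovnorm}
[f]_\beta:=\Bigl(\int_{\R^d}\Bigl(\frac{\|\Delta_x^hf\|_1}{|h|^{1/3}}\Bigr)^\beta\frac{\mathrm dh}{|h|^d}\Bigr)^{1/\beta}\approx\Bigl(\sum_j\|u_j\|_1^\beta\Bigr)^{1/\beta}.
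\end{equation}

Given $\lambda>0$, we use the scales
\[
a_j=\lambda4^{-j},\qquad b_j=\lambda^{-1}2^{-j},\qquad c_j=a_jb_j=8^{-j},
\]
and write $R_j^\pm,\sA_j^\pm,\sB_j$ for the boxes and averages with parameters $a_j,b_j,6c_j$. We apply Lemma \ref{lem:comm} with $\Theta=(\nabla\phi)_j$ to the triple convolved with $\psi_j$. This gives, for either sign and uniformly in $\lambda$,
\begin{equation}\label{eq:pointwise}
|u_j|\lesssim\lambda^{-1}(\sB_j+\sA_j^\pm)(\psi_j*g)+\lambda^2\sA_j^\pm(\psi_j*S_0)+\lambda2^{-j}\sA_j^\pm S_1 .
\end{equation}
Finally, the kinetic mollification at these scales is
\[
T_jh(z)=\iint\omega(\sigma,\eta)(\phi_j*h)(z_{a_j\sigma,b_j\eta})\dd\sigma\dd\eta=\int k_j(\zeta)h(z\circ\zeta)\dd\zeta .
\]
Here $k_j(s,y,w)=a_j^{-1}b_j^{-d}\omega(s/a_j,w/b_j)\phi_j(y-sw)$ is a smooth probability density, and $|T_jh|\lesssim\sA_j^+h$.

\section{Transfer-of-regularity in Besov spaces}\label{sec:besov}

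We begin with integrable data. Here \eqref{eq:pointwise} immediately bounds $\sup_j\|u_j\|_1$. The next theorem says that only a few scales can contribute.

\begin{theorem}\label{thm:besov}
If $3<\beta<\infty$, there is $C=C(d,\beta)$ such that every triple with $S_1=0$ satisfies
\begin{equation}\label{eq:besov}
[f]_\beta\le C\|\nabla_vf\|_1^{2/3}\|S_0\|_1^{1/3}.
\end{equation}
If $1\le\beta<3$, there is no such constant.
\end{theorem}

\begin{remark}
For Burgers' equation with finite entropy production, the gain $\frac13$ with index $\infty$ is due to Golse and Perthame \cite{GP}, and obstructions to indices below $3$ appear in the examples of De Lellis and Westdickenberg \cite{DW}. Theorem \ref{thm:besov} is a counterpart, at the weak kinetic scale, of the inequality of Naor and Young \cite{NY} on the first Heisenberg group, where the gain is $\frac12$ and the sharp index is $4$. Counting scales by a monotone quantity is the principle of quantitative differentiation \cite{CKN}. Adapting a kernel to the direction of a vector measure is familiar from \cite{Amb}.
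\end{remark}

We call a real $d\times d$ matrix $\fa$ \emph{definite} if $\frac12(\fa+\fa^T)=\pm\fb^2$ with $\fb$ symmetric and positive definite.

\begin{lemma}\label{lem:kolm}
Let $\fa$ be definite, and let $u,H_0,H_1\in\Cc$ satisfy $Yu-\nabla_v\cdot(\fa\nabla_vu)=\nabla_v\cdot H_0+H_1$. Then
\[
\|\psi*u\|_1\lesssim|\fb^{-1}|^{1/3}\|\fb^{-1}H_0\|_1+|\fb^{-1}|^{2/3}\|H_1\|_1 .
\]
\end{lemma}

\begin{proof}
For $\fa=\id$, Kolmogorov's formula \cite{Kol} reads
\[
u(t,x,v)=\int_0^\infty\!\!\iint\Gamma_s(x-y-sw,v-w)(\nabla_v\cdot H_0+H_1)(t-s,y,w)\dd y\dd w\dd s,
\]
where $\Gamma_s(x,v)=s^{-2d}\Gamma_1(s^{-3/2}x,s^{-1/2}v)$ and $\Gamma_1$ is a Gaussian. After an integration by parts in $w$,
\begin{align*}
\|\Delta_x^hu\|_1&\lesssim\int_0^\infty\min\{1,|h|s^{-3/2}\}\bigl(s^{-1/2}\|H_0\|_1+\|H_1\|_1\bigr)\dd s\\
&\lesssim|h|^{1/3}\|H_0\|_1+|h|^{2/3}\|H_1\|_1 .
\end{align*}
In general the antisymmetric part of $\fa$ drops out of the equation. We apply the last bound to $u(\pm t,\pm\fb x,\fb v)$, which replaces $h$ by $\pm\fb^{-1}h$ and $H_0$ by $\pm\fb^{-1}H_0$. Finally, $\|\psi*u\|_1\lesssim\sup_{|h|\le1}\|\Delta_x^hu\|_1$.
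\end{proof}

We shall choose $\fa$ so that $S_0-\fa g$ is locally small. For an integrable random vector $V=(G,S)$ in $\R^d\times\R^d$, put
\[
\cJ(\fa,V)=|\fb^{-1}|^{1/3}\,\E|\fb^{-1}(S-\fa G)| .
\]

\begin{lemma}\label{lem:convex}
Let $\epsilon\in\{4^{-1},4^{-2},\dots\}$. There is a convex, positively one-homogeneous function $\Phi$ on $\R^{2d}$, with $0\le\Phi\lesssim|\log\epsilon|\,|\cdot|$, which has the following property. For every integrable random vector $V$ there is a definite matrix $\fa$ with $|\fa|+|\fb^{-1}|\lesssim\epsilon^{-3/2}$ and
\[
\cJ(\fa,V)\lesssim\epsilon|\E V|+\epsilon^{-2}\bigl(\E\Phi(V)-\Phi(\E V)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\pi(V)=G\cdot S/|V|$ and $\pi(0)=0$. This function is one-homogeneous and smooth away from $0$. Comparing Hessians on the unit sphere, we find $C_0$ such that $C_0|V|\pm\pi(V)$ are convex. For $0<\kappa\le1$ put
\[
Z(V)=(\pi(V),\kappa|V|)\in\R^2,\qquad\Psi_\kappa(V)=|Z(V)|+(C_0+1)|V| .
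\]
For each unit vector $e\in\R^2$ with nonnegative second entry, $e\cdot Z(V)+C_0|V|$ is convex. Taking the supremum over $e$ shows that $\Psi_\kappa-|\cdot|$ is convex. We write $\bar V=(\bar G,\bar S)=\E V$.

\smallskip\noindent
\textbf{Step 1: the case $|\bar V|=1$, $|\bar S|\le|\bar G|$.}
Let $\epsilon\le\eta\le1$ and $\bar\pi=\bar G\cdot\bar S$. Set $\pi_*=\pm\max\{|\bar\pi|,\eta^3\}$, with the sign of $\bar\pi$ (either sign if $\bar\pi=0$). Let $\kappa$ be the power of two with $\kappa/2<|\pi_*|\le\kappa$, and let $D=\E\Psi_\kappa(V)-\Psi_\kappa(\bar V)$. We construct a definite $\fa$ such that
\begin{equation}\label{eq:step1}
|\fa|\lesssim1,\qquad|\fb^{-1}|\lesssim\eta^{-3/2},\qquad\cJ(\fa,V)\lesssim\eta+\eta^{-2}D .
\end{equation}

Write $Z=Z(V)$ and $e=Z(\bar V)/|Z(\bar V)|$. Jensen's inequality for $e\cdot Z+C_0|V|$ gives
\[
\E(|Z|-e\cdot Z)+(\E|V|-1)\le D,
\]
and both summands are nonnegative. Applied to $C_0|V|\pm\pi(V)$, it gives $|\E\pi(V)-\bar\pi|\le C_0D$. Therefore $\E|Z|\le D+e\cdot\E Z\lesssim\kappa+D$. We have $\bigl|Z-|Z|e\bigr|^2=2|Z|(|Z|-e\cdot Z)$, and the vector $(1,-\bar\pi/\kappa)$ is orthogonal to $e$. By Cauchy--Schwarz,
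\[
\E\bigl|\pi(V)-\bar\pi|V|\bigr|\le\sqrt2\,\E\bigl|Z-|Z|e\bigr|\lesssim D+\sqrt{\kappa D}.
\]
In the same way $V'=(G',S'):=V-|V|\bar V$ satisfies $\E(|V'|^2/|V|)\le2D$ and $\E|V'|\lesssim D+\sqrt D$. The identity
\[
\pi(V)-\bar\pi|V|=\bar G\cdot S'+\bar S\cdot G'+G'\cdot S'/|V|
\]
now shows that
\begin{equation}\label{eq:better}
\E|\bar G\cdot S'+\bar S\cdot G'|\lesssim D+\sqrt{\kappa D}.
\end{equation}

Let $P$ be the orthogonal projection onto $\R\bar G$. With the sign of $\pi_*$, set
\[
\fa=|\bar G|^{-2}\bigl(\bar S\bar G^T-\bar G\bar S^T+\pi_*P\bigr)\pm(\id-P).
\]
Then $|\fa|\lesssim1$ and $\fb^2=|\pi_*||\bar G|^{-2}P+\id-P$, so $|\fb^{-1}y|\lesssim\kappa^{-1/2}|\bar G\cdot y|+|y|$. Also $\fa\bar G=\bar S+O(\eta^3)$ and $\fa^T\bar G=-\bar S+O(\kappa)$. Hence $S-\fa G=S'-\fa G'+O(\eta^3|V|)$, and with \eqref{eq:better} we get
\[
\E|S-\fa G|\lesssim D+\sqrt D+\eta^3,\qquad\E|\bar G\cdot(S-\fa G)|\lesssim D+\sqrt{\kappa D}+\eta^3 .
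\]
Consequently $\cJ(\fa,V)\lesssim\kappa^{-2/3}(D+\eta^3)+\kappa^{-1/6}\sqrt D$. As $\kappa\ge\eta^3$, this proves \eqref{eq:step1}.

\smallskip\noindent
\textbf{Step 2: rescaling.}
For $V^\lambda=(\lambda^{-1}G,\lambda^2S)$ one has $\cJ(\fa,V^\lambda)=\cJ(\lambda^{-3}\fa,V)$. Define
\[
\Phi(V)=\sum_{\lambda,\kappa}\lambda^4\Psi_\kappa(V^\lambda),
\]
where $\lambda\in[\epsilon^{1/2},1]$ and $\kappa\in[\epsilon^3,1]$ run over powers of two. Then $\Phi\lesssim|\log\epsilon|\,|\cdot|$. Put $\delta=\E\Phi(V)-\Phi(\bar V)$.

Suppose that $\bar V\ne0$ and that $\lambda^2|\bar S|\le\lambda^{-1}|\bar G|$ for one of these $\lambda$. For the largest such $\lambda$ we have $|\bar V^\lambda|\lesssim\lambda^2|\bar V|$. Step 1, applied to $V^\lambda/|\bar V^\lambda|$ with $\eta=\epsilon\lambda^{-2}$, gives
\[
\cJ(\fa,V^\lambda)\lesssim\eta|\bar V^\lambda|+\eta^{-2}\lambda^{-4}\delta\lesssim\epsilon|\bar V|+\epsilon^{-2}\delta .
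\]
In the remaining case take $\lambda=\epsilon^{1/2}$ and $\fa=\id$. Then $|\bar V^\lambda|\le2\epsilon|\bar V|$, and $\cJ(\fa,V^\lambda)\lesssim\E|V^\lambda|\le|\bar V^\lambda|+\lambda^{-4}\delta$ obeys the same bound. In both cases $\lambda^{-3}\fa$ is the required matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:besov} for $\beta>3$]
The ratio of the two sides of \eqref{eq:besov} is unchanged by $f\mapsto cf(at,ax,v)$. So it suffices to prove $[f]_\beta\lesssim1$ when $V=(g,S_0)$ has $\|V\|_1\le1$. We use the operators $T_j$ with $\lambda=1$. Fix $\epsilon$ and $\Phi$ as in Lemma \ref{lem:convex}, define $n$ by $2^{-n}=\epsilon^5$, and put
\[
E_j=\int\Phi(T_jV)\dd z,\qquad\text{so that}\quad0\le E_j\lesssim|\log\epsilon| .
\]

\noindent
\textbf{Step 1: almost monotonicity.}
Let $j'\ge j+n$. The kernel of $T_jT_{j'}$ is an average of the translates $k_j(\cdot\circ\zeta^{-1})$ with $\zeta$ in the support of $k_{j'}$. By scaling and smoothness it differs from $k_j$ by $O(2^{j-j'})$ in $\L^1$. Since $\Phi$ is Lipschitz with constant $O(|\log\epsilon|)$, Jensen's inequality gives
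\begin{equation}\label{eq:mono}
E_{j'}\ge\int\Phi(T_jT_{j'}V)\dd z\ge E_j-C\epsilon^3 .
\end{equation}

\noindent
\textbf{Step 2: the increment at one scale.}
We claim that, for some $c>0$,
\begin{equation}\label{eq:incr}
E_{j+n}-E_{j-n}\ge c\,\epsilon^2\|u_j\|_1-C\epsilon^3 .
\end{equation}
By kinetic scaling we may take $j=0$. Let $f_0=\psi*f$, $\tilde f=T_nf_0$ and $W=(G,S)=T_nV$. Lemma \ref{lem:comm} with $a=b=1$ gives $\|f_0\|_1+\|\nabla_xf_0\|_1\lesssim1$. Hence $\|\phi_n*f_0-f_0\|_1\lesssim8^{-n}$, and Lemma \ref{lem:path} with $(a,b,c)=(4^{-n},2^{-n},1)$ and $\varphi=\phi_n*\psi$ yields $\|\tilde f-f_0\|_1\lesssim\epsilon^5$. For $h^\zeta(z)=h(z\circ\zeta)$ with $\zeta=(s,y,w)$ we have
\[
\nabla_vh^\zeta=(\nabla_vh+s\nabla_xh)^\zeta,\qquad Yh^\zeta=(Yh-w\cdot\nabla_xh)^\zeta .
\]
Applying this to $f_0$ and $\psi*S_0$, whose $x$-gradients are bounded in $\L^1$, we obtain
\[
\nabla_v\tilde f=\psi*G+\rho_0,\qquad Y\tilde f=\nabla_v\cdot(\psi*S)+\rho_1,\qquad\|\rho_0\|_1+\|\rho_1\|_1\lesssim\epsilon^5 .
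\]

For $z_0\in\R^{1+2d}$ let $\chi(z)=k_{-n}(z_0^{-1}\circ z)$. Then $\int\chi\dd z=\int\chi\dd z_0=1$, and by left invariance
\begin{equation}\label{eq:cutoff}
\int\bigl(|Y\chi|+|\nabla_v\chi|+|\nabla_x\chi|\bigr)(z)\dd z_0\lesssim\epsilon^5\qquad\text{for all }z .
\end{equation}
Let $\fa$ be the matrix which Lemma \ref{lem:convex} provides for $W$ under the probability measure $\chi\dd z$. The function $\chi\tilde f$ satisfies the equation of Lemma \ref{lem:kolm} with
\begin{align*}
H_0&=\chi\,\bigl(\psi*(S-\fa G)\bigr)-\chi\,\fa\rho_0-\tilde f\,\fa\nabla_v\chi,\\
H_1&=\tilde f\,Y\chi-\nabla_v\chi\cdot(\psi*S)+\chi\rho_1 .
\end{align*}
Moving $\chi$ inside the convolution in the first term, we find
\[
\|\psi*(\chi\tilde f)\|_1\lesssim\Bigl[\epsilon|T_{-n}W|+\epsilon^{-2}\bigl(T_{-n}(\Phi(W))-\Phi(T_{-n}W)\bigr)\Bigr](z_0)+\epsilon^{-7/2}\varrho(z_0),
\]
where $\varrho(z_0)$ is the $\L^1$ norm of
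\[
\chi(|\rho_0|+|\rho_1|)+(|Y\chi|+|\nabla_v\chi|)(|\tilde f|+|\psi*W|)+|\chi\,(\psi*W)-\psi*(\chi W)| .
\]
The matrix no longer appears, so we may integrate in $z_0$. By \eqref{eq:cutoff}, $\int\varrho\dd z_0\lesssim\epsilon^5$. As $u_0=\psi*f_0$, we conclude that
\[
\|u_0\|_1\lesssim\epsilon+\epsilon^{-2}\Bigl(E_n-\int\Phi(T_{-n}T_nV)\dd z\Bigr).
\]
Together with \eqref{eq:mono} this is \eqref{eq:incr}.

\smallskip\noindent
\textbf{Step 3: counting scales.}
Let $C_1$ be a large constant. Suppose that $j_1<\dots<j_N$ have gaps at least $3n$ and that $\|u_{j_i}\|_1>C_1\epsilon$ for all $i$. Adding \eqref{eq:incr} at these indices and \eqref{eq:mono} in between gives $N\epsilon^3\le E_{j_N+n}-E_{j_1-n}\lesssim|\log\epsilon|$. Hence
\[
\#\{j:\|u_j\|_1>C_1\epsilon\}\lesssim\epsilon^{-3}|\log\epsilon|^2 .
\]
Since $\|u_j\|_1\lesssim1$ by \eqref{eq:pointwise}, we obtain $\sum_j\|u_j\|_1^\beta\lesssim1$ for $\beta>3$, and \eqref{eq:besovnorm} finishes the proof.
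\end{proof}

\section{Transfer-of-regularity in Sobolev spaces}\label{sec:sob}

We come to the main result.

\begin{theorem}\label{thm:sob}
Let $p,m,q,r\in[1,\infty]$.
\begin{enumerate}[(a)]
\item There is a constant $C$ such that
\[
\|D_x^{1/3}f\|_r\le C\bigl(\|\nabla_vf\|_p+\|S_0\|_m+\|S_1\|_q\bigr)
\]
for all triples if and only if $p>1$, $m>1$, $r<\infty$ and
\[
\frac3r=\frac2p+\frac1m,\qquad\frac{4d+2}q=1+\frac{d+1}p+\frac{3d+1}m .
\]
\item There is such a constant for all triples with $S_1=0$ if and only if $p>1$, $m>1$, $r<\infty$ and $\frac3r=\frac2p+\frac1m$. In this case the multiplicative estimate \eqref{eq:mult} holds for these triples.
\end{enumerate}
\end{theorem}

\begin{remark}
The case $p=m$, $q>1$ of (a) is \cite[Theorem 4.1]{Nie}. There $S_1$ is estimated through a fractional integral of order one, which does not map $\L^1$ into $\L^{\homd/(\homd-1)}$. Thus \eqref{eq:L1source} is an estimate of Bourgain--Brezis type \cite{BB}. The telescoping argument in Step 3 below is modelled on Stolyarov's work \cite{Sto}. The splitting of scales in Step 1 goes back to Hedberg \cite{Hed}, and Step 4 is a good-$\lambda$ argument \cite{BG}.
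\end{remark}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:sob}]
We treat (a) and (b) together; in case (b) everything involving $S_1$ or $q$ is to be omitted. Assume that $\|g\|_p+\|S_0\|_m+\|S_1\|_q\le\epsilon$, where the constant $\epsilon\in(0,1]$ is fixed in Step 4. By \eqref{eq:LP} and homogeneity it suffices to show that $\|F\|_r\lesssim1$. Throughout, $\mu$ runs over $2^\Z$, so that $\|F\|_r^r\approx\sum_\mu\mu^r|\{F>\mu\}|$.

\smallskip\noindent
\textbf{Step 1: the geometry at level $\mu$.}
We take $\lambda=\mu^{r/p-1}$ and define $\tau_j=\tau_j(\mu)$ by $\lambda2^{-j}=\mu^{1-r/q}\tau_j$. Then
\begin{equation}\label{eq:scales}
\lambda^{-1}=\mu^{1-r/p},\qquad\lambda^2=\mu^{1-r/m},\qquad a_jb_j^dc_j^d=\mu^{-r}\tau_j^\homd .
\end{equation}
The second identity follows from \eqref{eq:cond0}. For the third, $a_jb_j^dc_j^d=\lambda^{1-d}2^{-j\homd}$ equals $\tau_j^\homd$ times $\mu$ to the power
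\[
9d+3-\frac{(5d+1)r}p-\frac{\homd r}q=r\Bigl(\frac{d+1}p+\frac{3d+1}m-\frac\homd q\Bigr)=-r .
\]
Let $X_\mu$ be the union of the sets
\[
\{\cM g+\cG g>\mu^{r/p}\},\qquad\{\cM S_0+\cG S_0>\mu^{r/m}\},\qquad\{\cM S_1>\mu^{r/q}\},
\]
where a set is left out if the corresponding exponent $p$, $m$ or $q$ is $1$ or $\infty$. The boundedness of $\cM$ and $\cG$ gives
\begin{equation}\label{eq:X}
\sum_\mu\mu^r|X_\mu|\lesssim1 .
\end{equation}
For $c\ge c_j$, H\"older's inequality and \eqref{eq:scales} show that
\begin{equation}\label{eq:large}
\lambda2^{-j}\sA^\pm_{a_j,b_j,c}S_1\lesssim\mu\,\tau_j^{1-\homd/q}.
\end{equation}
Here $q<\homd$, because $r<\infty$. If $q>1$, the left-hand side is also $O(\mu\tau_j)$ outside $X_\mu$. As $(\tau_j)$ is a geometric sequence, it follows that
\begin{equation}\label{eq:hedberg}
\sum_j\sup_{c\ge c_j}\lambda2^{-j}\sA^\pm_{a_j,b_j,c}S_1\lesssim\mu\qquad\text{outside }X_\mu,\text{ if }q>1 .
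\end{equation}

\noindent
\textbf{Step 2: finite $p$ and $m$.}
We choose the better sign in \eqref{eq:pointwise} for each $j$ and each point. By \eqref{eq:scales},
\begin{equation}\label{eq:Foff}
F\lesssim\mu+\sum_j\min_\pm\lambda2^{-j}\sA_j^\pm S_1\qquad\text{outside }X_\mu .
\end{equation}
If $q>1$ or $S_1=0$, then $\{F>C\mu\}\subset X_\mu$, and \eqref{eq:X} concludes the proof.

\smallskip\noindent
\textbf{Step 3: the case $q=1$.}
Now \eqref{eq:cond1} forces $p,m<\infty$, so \eqref{eq:Foff} is available. Let $\nu=|S_1|\dd z$, a measure of mass at most one. By \eqref{eq:scales},
\[
\lambda2^{-j}\sA_j^\pm S_1(z)\approx\mu\,\tau_j^{1-\homd}\,\nu(z\circ R_j^\pm).
\]
For the indices with $\tau_j\le1$ put
\[
X_{j,\mu}=\bigl\{z:\min_\pm\nu(z\circ R_j^\pm)>\tau_j^{\homd-1/2}\bigr\}.
\]
Outside $X_\mu$ and these sets, \eqref{eq:large} and \eqref{eq:Foff} give
\[
F\lesssim\mu+\mu\sum_{\tau_j\le1}\tau_j^{1/2}+\mu\sum_{\tau_j>1}\tau_j^{1-\homd}\lesssim\mu .
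\]
It remains to show that $\sum_{j,\mu}\mu^r|X_{j,\mu}|\lesssim1$.

Let $\bar\nu$ be the time marginal of $\nu$, let $\gamma=(\homd-\frac14)/(\homd-\frac12)>1$, and set
\begin{gather*}
n_a(t)=\min\{\bar\nu(t-a,t),\bar\nu(t,t+a)\},\\
N(a)=\frac1a\int_\R n_a(t)^\gamma\dd t,\qquad H(a)=\frac1a\int_\R\bar\nu(t,t+a)^\gamma\dd t\le1 .
\end{gather*}
For $x,y\ge0$ we have $(x+y)^\gamma\ge x^\gamma+y^\gamma+(2^\gamma-2)\min\{x,y\}^\gamma$. Therefore $H(2a)\ge H(a)+(2^{\gamma-1}-1)N(a)$, and telescoping gives
\begin{equation}\label{eq:tele}
\sum_{k\in\Z}N(2^k)\lesssim1 .
\end{equation}
Note also that $N(a)\le2N(2^k)$ if $2^{k-1}<a\le2^k$.

For fixed $t$, Fubini's theorem gives $\iint\nu(z\circ R_j^+)\dd x\dd v\approx b_j^dc_j^d\,\bar\nu(t,t+a_j)$, and similarly for $R_j^-$. Put $\theta=\tau_j^{\homd-1/2}$. By Chebyshev's inequality the section of $X_{j,\mu}$ at time $t$ has measure $O(b_j^dc_j^d\,n_{a_j}(t)/\theta)$. This section is empty unless $n_{a_j}(t)>\theta$, so we may raise the quotient $n_{a_j}(t)/\theta$ to the power $\gamma$. Integrating in $t$ and using \eqref{eq:scales}, we get
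\[
\mu^r|X_{j,\mu}|\lesssim\tau_j^\homd\theta^{-\gamma}N(a_j)=\tau_j^{1/4}N(a_j).
\]
Finally, $a_j=\mu^\alpha\tau_j^2$ with $\alpha=r(\frac1p+\frac1m-2)<0$. Fix an integer $i\ge0$. For each $\mu$ there is exactly one $j$ with $2^{-i-1}<\tau_j\le2^{-i}$. As $\mu$ varies, the corresponding numbers $a_j$ visit each dyadic interval a bounded number of times, since $\alpha\ne0$. By \eqref{eq:tele} these pairs $(j,\mu)$ contribute $O(2^{-i/4})$. Summation over $i$ completes this case.

\smallskip\noindent
\textbf{Step 4: one infinite exponent.}
Here exactly one of $p,m$ is infinite, and $q>1$. Let $h=g$ if $p=\infty$, and $h=S_0$ if $m=\infty$. Then $|h|\le\epsilon$, and the coefficient of the term containing $h$ in \eqref{eq:pointwise} is $\mu$. By \eqref{eq:scales} and \eqref{eq:hedberg},
\begin{equation}\label{eq:Eoff}
2^j\sE^+_{a_j,b_j,c}\lesssim\mu\qquad\text{outside }X_\mu,\text{ for all }j\text{ and }c\ge c_j .
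\end{equation}
Let $z\notin X_\mu$ and $j\le J$. We use Lemma \ref{lem:comm} at the scales $(a_j,b_j,c_j)$ with $\Theta=(\psi_j-\phi_J*\psi_j)*(\nabla\phi)_j$, for which $\|\Theta\|_{c_j,2}\lesssim8^{j-J}$. We also use Lemma \ref{lem:path} at the scales $(a_J,b_J,c_j)$ with $\varphi=\phi_J*\psi_j*\psi_j$. In view of \eqref{eq:Eoff} they give
\[
|u_j-\phi_J*u_j|(z)\lesssim8^{j-J}\mu,\qquad|\phi_J*u_j-T_Ju_j|(z)\lesssim2^{j-J}\mu .
\]
Write $F_{\le J}$ and $F_{\ge J}$ for the parts of the square function with $j\le J$ and $j\ge J$. By Minkowski's inequality,
\begin{equation}\label{eq:low}
F_{\le J}(z)\le T_JF(z)+C\mu .
\end{equation}

Let $K$ be a large constant, independent of $\epsilon$, and suppose that $z\notin X_\mu$ and $F(z)>K\mu$. Let $J$ be the least integer with $F_{\le J}(z)>K\mu/2$. Minimality gives $F_{\ge J}(z)>K\mu/2$, and \eqref{eq:low} gives $T_JF(z)>\mu$. So the mean of $F$ over $z\circ R$, where $R=R_{a_J,b_J,7c_J}$, is at least a constant times $\mu$. For $z'\in z\circ R$ we have $z\circ R\subset z'\circ R_{2a_J,2b_J,16c_J}$. Thus, with a constant $c_*>0$,
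\[
z\circ R\subset\Omega_\mu:=\{\cM F>c_*\mu\}.
\]
For $j\ge J$, the right-hand side of \eqref{eq:pointwise} at $z$ involves $h$ only on $z\circ R$. We may therefore replace $h$ by $h\mathbf 1_{\Omega_\mu}$ there, and obtain
\[
K\mu/2<F_{\ge J}(z)\le C\mu\bigl(\cG(h\mathbf 1_{\Omega_\mu})(z)+1\bigr).
\]
For large $K$ this forces $\cG(h\mathbf 1_{\Omega_\mu})(z)>1$. The $\L^2$ bound for $\cG$ yields
\[
|\{F>K\mu\}|\le|X_\mu|+C\epsilon^2|\Omega_\mu| .
\]
We multiply by $\mu^r$ and sum, which gives $\|F\|_r^r\lesssim1+\epsilon^2\|\cM F\|_r^r\lesssim1+\epsilon^2\|F\|_r^r$. Since $\|F\|_r$ is finite, the last term is absorbed when $\epsilon$ is small.

\smallskip\noindent
\textbf{Step 5: the multiplicative form.}
For $a,b>0$, composing $(f,\frac abS_0,aS_1)$ with $(t,x,v)\mapsto(at,abx,bv)$ gives a new triple. Its norms $\|D_x^{1/3}f\|_r$, $\|g\|_p$, $\|S_0\|_m$, $\|S_1\|_q$ are the old ones multiplied by monomials in $(a,b)$. With $\mathbf n=(d+1,2d)$, the respective exponent vectors are
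\begin{equation}\label{eq:weights}
\begin{aligned}
\mathbf w&=(\tfrac13,\tfrac13)-\mathbf n/r,&\qquad\mathbf w_g&=(0,1)-\mathbf n/p,\\
\mathbf w_0&=(1,-1)-\mathbf n/m,&\mathbf w_1&=(1,0)-\mathbf n/q .
\end{aligned}
\end{equation}
Under \eqref{eq:cond0} we have $\mathbf w=\frac23\mathbf w_g+\frac13\mathbf w_0$, so \eqref{eq:mult} is invariant. If $S_1=0$ and $f\ne0$, then $g\ne0$ and $S_0\ne0$. As $\mathbf w_g\ne\mathbf w_0$, we can rescale to $\|g\|_p=\|S_0\|_m$, and then \eqref{eq:mult} is the additive estimate.
\end{proof}

For equations with $p$-growth we obtain the full gain $\frac13$ without any restriction on $p\in(1,\infty)$; compare \cite{DNZ}.

\begin{coro}
Let $1<p<\infty$. Suppose that $f\in\L^2(\R^{1+2d})$ has $\nabla_vf\in\L^p$ and solves $Yf=\nabla_v\cdot S_0$ in distributions, with $|S_0|\le A|\nabla_vf|^{p-1}$. Then
\[
\|D_x^{1/3}f\|_{\frac{3p}{p+1}}\le C(d,p)\,A^{1/3}\|\nabla_vf\|_p^{\frac{p+1}3}.
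\]
\end{coro}

\begin{proof}
The proof of \eqref{eq:pointwise} is local, so it applies to all smooth solutions. Optimising $\lambda$ at each point gives $F\lesssim(\cG g)^{2/3}(\cG S_0)^{1/3}$, and hence $\|F\|_r\lesssim\|g\|_p^{2/3}\|S_0\|_{p'}^{1/3}$ for $r=\frac{3p}{p+1}$. The left mollifications $\int k_j(\zeta)f(\zeta\circ z)\dd\zeta$ are smooth and converge to $f$ in $\L^2$. Left mollification commutes with $Y$ and $\nabla_v$ and does not increase Lebesgue norms. By Fatou's lemma the bound for $F$ holds for $f$ itself. Since $f=\sum_jP_jf$ in $\L^2$, \eqref{eq:LP} still applies.
\end{proof}

\section{Sharpness of the conditions}\label{sec:sharp}

We now prove the negative parts of Theorems \ref{thm:besov} and \ref{thm:sob}. Every $U\in\Cc(\R^{1+2d})$ generates a triple
\begin{equation}\label{eq:potential}
f=\partial_{v_1}^2U,\qquad S_0=(\partial_{v_1}YU-2\partial_{x_1}U)\,e_1,\qquad S_1=0,
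\end{equation}
because $[\partial_{v_1},Y]=\partial_{x_1}$. We write $\mathcal DU=(D_x^{1/3}f,\nabla_vf,S_0)$.

\subsection{From kinetic waves to martingales}
The failure for $p=1$ or $m=1$ is a non-inequality in the sense of Ornstein \cite{Orn}. Its reduction to martingales follows the approach of \cite{CFM,KSW}, with plane waves replaced by kinetic ones.

Fix $0\ne\chi\in\Cc((0,1))$. Let $\tau$ be the fractional part of $t$, let $\vartheta=x_1-\tau v_1$, and consider the smooth function $U_*=\chi(\tau)\cos\vartheta$. Direct computation gives $\mathcal DU_*=(\Xi^0,\Xi^1e_1,\Xi^2e_1)$, where
\[
\Xi(\tau,\vartheta)=\bigl(-\tau^2\chi\cos\vartheta,\ -\tau^3\chi\sin\vartheta,\ (\tau\chi'+2\chi)\sin\vartheta\bigr).
\]
We take $\chi$ so small that $\Xi$ has values in $\K=[-\frac12,\frac12]^3$. Let $\mathbb P$ be the law on $\K$ obtained by choosing $(\tau,\vartheta)$ uniformly in $(0,1)\times(0,2\pi)$ and multiplying the entries of $\Xi$ by independent random signs. No coordinate vanishes $\mathbb P$-almost surely.

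Let $\xi_n=(\xi_n^0,\xi_n^1,\xi_n^2)$, $1\le n\le N$, be the coordinates on $(\K^N,\mathbb P^{\otimes N})$. On this space, $\|\cdot\|_\infty$ will mean the maximum over all of $\K^N$.

\begin{lemma}\label{lem:transfer}
Let $\gamma_n^1,\gamma_n^2\ge0$ be continuous functions of $\xi_1,\dots,\xi_{n-1}$. Put $\gamma_n^0=(\gamma_n^1)^{2/3}(\gamma_n^2)^{1/3}$ and $Z^i=\sum_{n=1}^N\gamma_n^i\xi_n^i$.
\begin{enumerate}[(i)]
\item If \eqref{eq:mult} holds for some $p,m\in[1,\infty]$ and $r<\infty$, then
\[
\|Z^0\|_r\lesssim\|Z^1\|_p^{2/3}\|Z^2\|_m^{1/3}.
\]
\item If \eqref{eq:besov} holds for some $\beta$, then
\[
\Bigl(\sum_n\|\gamma_n^0\xi_n^0\|_1^\beta\Bigr)^{1/\beta}\lesssim\|Z^1\|_1^{2/3}\|Z^2\|_1^{1/3}.
\]
\end{enumerate}
The constants do not depend on $N$ or on the $\gamma_n^i$.
\end{lemma}

\begin{proof}
Let $\gamma\in(\R\setminus\{0\})^3$ satisfy $|\gamma^0|^3=|\gamma^1|^2|\gamma^2|$. There are real numbers $k,a,b$ with $|ab|=1$ and $(kb^2,kb^3,kab)=\gamma$. Set
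\[
U^\gamma_j(z)=k\,8^{-j}U_*(a4^jt,ab8^jx,b2^jv),
\]
and let $\Xi_j(z)$ be the value of $\Xi$ at the same rescaled point. For $\zeta\in\Cc(\R^{1+2d})$ we claim that, as $j\to\infty$,
\begin{equation}\label{eq:wave}
\mathcal D(\zeta U_j^\gamma)-\zeta\,(\gamma^0\Xi_j^0,\gamma^1\Xi_j^1e_1,\gamma^2\Xi_j^2e_1)\to0\qquad\text{in }\L^1\cap\L^\infty .
\end{equation}
For the two local entries this is Leibniz' rule. For the first entry we also use
\[
\bigl\|D_x^{1/3}(\zeta e^{\pm i8^jx_1})-2^j\zeta e^{\pm i8^jx_1}\bigr\|_\ell\lesssim\int_{\R^d}\frac{\|\Delta_x^h\zeta\|_\ell}{|h|^{d+1/3}}\dd h<\infty,\qquad1\le\ell\le\infty,
\]
for $\zeta$ and its $v_1$-derivatives. This follows from the formula $D_x^{1/3}u=-c_d\int\Delta_x^hu\,|h|^{-d-1/3}\dd h$. Similarly, $f=\partial_{v_1}^2(\zeta U_j^\gamma)$ satisfies $\|f\|_1\to0$ and
\begin{equation}\label{eq:wave2}
2^j\psi_j*\psi_j*f-\widehat\psi(e_1)^2\zeta\gamma^0\Xi_j^0\to0\qquad\text{in }\L^1 .
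\end{equation}
On every fixed box, the rescaled pair $(\tau,\vartheta\bmod2\pi)$ becomes uniformly distributed as $j\to\infty$. To see this, integrate first in $x_1$ and then in $t$.

Let $I=[0,1]^{1+2d}$ and $\delta>0$. We construct continuous maps $X_n\colon I\to\K$ and functions $U_n\in\Cc$ by induction. Given $X_1,\dots,X_{n-1}$, regard $\gamma_n=(\gamma_n^0,\gamma_n^1,\gamma_n^2)$ as a function on $I$. Divide $I$ into small cubes. We require that on each of them $(X_1,\dots,X_{n-1})$ oscillates by at most $\delta$, and that $\gamma_n$ is within $\delta$ of a constant $\gamma\in(0,\infty)^3$ with $(\gamma^0)^3=(\gamma^1)^2\gamma^2$. Cut each cube into eight equal boxes, labelled by $\sigma\in\{\pm1\}^3$. In the interior of each box choose a cutoff $0\le\zeta\le1$ which equals one except on a fraction $\delta$ of the box. Summing over all boxes, with entrywise products, put
\[
U_n=\sum\zeta\,U_{j_n}^{\sigma\gamma},\qquad X_n=\sum\zeta\,\sigma\,\Xi_{j_n}.
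\]
If $j_n$ is large enough, \eqref{eq:wave} shows that $\mathcal DU_n$ differs from $\mathbf 1_I(\gamma_n^0X_n^0,\gamma_n^1X_n^1e_1,\gamma_n^2X_n^2e_1)$ by $O(\delta)$ in $\L^1\cap\L^\infty$. By equidistribution, the law of $X_n$ on each small cube is within $O(\delta)$ of $\mathbb P$ when tested against $1$-Lipschitz functions.

Let $U=\sum_nU_n$ and $X=(X_1,\dots,X_N)$. As $\delta\to0$, the law of $X$ converges weakly to $\mathbb P^{\otimes N}$, and $\mathcal DU-\mathbf 1_I(Z^0,Z^1e_1,Z^2e_1)(X)\to0$ in $\L^1\cap\L^\infty$. Applying \eqref{eq:mult} to the triple generated by $U$ proves (i).

For (ii), let $f_n=\partial_{v_1}^2U_n$. If $j_1<\dots<j_N$ increase fast enough, then $2^{j_n}\|\psi_{j_n}*\psi_{j_n}*f_{n'}\|_1\le\delta$ whenever $n'\ne n$. For $n'<n$ this holds because $f_{n'}$ is smooth, and for $n'>n$ because $\|f_{n'}\|_1$ can be made arbitrarily small. By \eqref{eq:wave2} we may thus arrange that $\|u_{j_n}\|_1\to\widehat\psi(e_1)^2\|\gamma_n^0\xi_n^0\|_1$ as $\delta\to0$. Now use \eqref{eq:besovnorm}.
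\end{proof}

\subsection{The counterexamples}

\begin{proof}[Proof of necessity in Theorem \ref{thm:sob}]
\textbf{Step 1: scaling.}
Rescale a nonzero triple \eqref{eq:potential}. If the estimate holds for all $a,b>0$, then the vector $\mathbf w$ in \eqref{eq:weights} cannot be strictly separated from $\{\mathbf w_g,\mathbf w_0\}$ by a line. So $\mathbf w=\theta\mathbf w_g+(1-\theta)\mathbf w_0$ for some $\theta\in[0,1]$. These two equations give $\theta=\frac23$ and $\frac3r=\frac2p+\frac1m$. As in Step 5 of Section \ref{sec:sob}, \eqref{eq:mult} follows.

In case (a), the triples $(f,0,Yf)$ show in the same way that $\mathbf w=\theta\mathbf w_g+(1-\theta)\mathbf w_1$ for some $\theta$. This gives $\theta=\frac{5d+1}{9d+3}$ and
\[
\frac{5d+1}p+\frac\homd q=1+\frac{9d+3}r,
\]
which is \eqref{eq:cond1}. It remains to disprove \eqref{eq:mult} when $r=\infty$ or $\min\{p,m\}=1$.

\smallskip\noindent
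\textbf{Step 2: $r=\infty$.}
Then $p=m=\infty$. In \eqref{eq:potential} take a tensor product $U$ supported in $\{1<|x|<2\}$ such that $f(0,\cdot,0)$ is nonnegative and not identically zero. Then $D_x^{1/3}f(0)\ne0$. The terms of $f^N=\sum_{k=1}^N2^{-k}f(4^kt,8^kx,2^kv)$ have disjoint supports, and so do their fluxes. Hence the right-hand side of \eqref{eq:mult} for $f^N$ does not depend on $N$, while $D_x^{1/3}f^N(0)=ND_x^{1/3}f(0)$.

\smallskip\noindent
\textbf{Step 3: $\min\{p,m\}=1$ and $p<\infty$.}
Let $i=1$ if $p=1$, and $i=2$ otherwise. In Lemma \ref{lem:transfer} choose
\[
W_n=\prod_{k=1}^n(1+\xi_k^i),\qquad\gamma_n^1=W_{n-1}^{1/p},\qquad\gamma_n^2=W_{n-1}^{1/m},\qquad\gamma_n^0=W_{n-1}^{1/r}.
\]
Then $\E W_n=1$ and $Z^i=W_N-1$, so $\|Z^i\|_1\le2$.

Next we show that $\Sigma_N=\sum_{n=0}^{N-1}W_n^{1/\ell}$ satisfies $\E\Sigma_N^\ell\lesssim N$ for $1\le\ell<\infty$. This is clear for $\ell=1$. For $\ell>1$, independence gives $\E(\Sigma_N-1)^\ell=\E\Sigma_{N-1}^\ell$, and therefore
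\[
\E\Sigma_N^\ell-\E\Sigma_{N-1}^\ell\le\ell\,\E\Sigma_N^{\ell-1}.
\]
The right-hand side is bounded in $N$, because $\|W_n^{1/\ell}\|_s$ decays geometrically for $\max\{1,\ell-1\}\le s<\ell$.

Finally, we show that $\E|Z^0|^r\gtrsim N$. The signs of the $\xi_n^0$ do not enter the coefficients. Khintchine's inequality therefore gives $\E|Z^0|^r\gtrsim\E V_N^{r/2}$, where $V_N=\sum_{n\le N}W_{n-1}^{2/r}|\xi_n^0|^2$. By independence, as before,
\[
\E V_N^{r/2}-\E V_{N-1}^{r/2}=\E\bigl[V_N^{r/2}-(V_N-|\xi_1^0|^2)^{r/2}\bigr].
\]
On the infinite product space $V_N$ increases to an almost surely finite limit, since $\E\log(1+\xi_1^i)<0$. By Fatou's lemma these increments have a positive lower limit, as required.

Lemma \ref{lem:transfer}(i) would now give
\[
N^{1/r}\lesssim
\begin{cases}
N^{1/(3m)}&\text{if }p=1,\ m<\infty,\\
N^{1/3}&\text{if }p=1,\ m=\infty,\\
N^{2/(3p)}&\text{if }p>1,\ m=1,
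\end{cases}
\]
where in the second line we used $|Z^2|\le N$. Since $\frac1r=\frac2{3p}+\frac1{3m}$, each of these is false for large $N$.

\smallskip\noindent
\textbf{Step 4: $p=\infty$, $m=1$, $r=3$.}
Keep $W_n$ with $i=2$, and $\gamma_n^2=W_{n-1}$, so that $\|Z^2\|_1\le2$. Let $N=KL$ and $R=\sqrt{2N}$. We group the indices into the blocks $kL<n\le(k+1)L$, $0\le k<K$. For $n$ in block $k$ put $\alpha_n=(W_{kL}/W_{n-1})^{1/2}\le2^{L/2}$, and set
\[
A_k=\sum_{n\le kL}\alpha_n\xi_n^1,\qquad\theta_k=\min\Bigl\{1,\Bigl(2-\max_{l\le k}\frac{|A_l|}R\Bigr)_+\Bigr\}.
\]
On block $k$ we choose $\gamma_n^1=\theta_k\alpha_n$, so that $\gamma_n^0=(\theta_k^2W_{kL})^{1/3}$. The sequence $\theta_k$ is nonincreasing, with $\theta_0=1$. With the convention $\theta_K=0$, summation by parts gives
\[
Z^1=\sum_{k<K}(\theta_k-\theta_{k+1})A_{k+1}.
\]
If $\theta_k>0$, then $|A_k|<2R$. Hence $|Z^1|\le2R+L2^{L/2}$ on all of $\K^N$.

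Under the probability measure $\mathbb Q=W_N\mathbb P^{\otimes N}$, the signs of the $\xi_n^1$ are still independent and symmetric given all other data. Moreover $\E_{\mathbb Q}\alpha_n^2=\E[W_{kL}W_N/W_{n-1}]=1$. Kolmogorov's maximal inequality, applied conditionally, gives $\mathbb Q(\max_k|A_k|>R)\le N/R^2=\frac12$. Thus $\E[\theta_k^2W_{kL}]=\E_{\mathbb Q}\theta_k^2\ge\frac12$ for $k<K$. By Khintchine's inequality, independence of the blocks and Jensen's inequality,
\[
\E|Z^0|^3\gtrsim\E\Bigl(\sum_n|\gamma_n^0\xi_n^0|^2\Bigr)^{3/2}\ge\sum_{k<K}\E[\theta_k^2W_{kL}]\;\E\Bigl(\sum_{n\le L}|\xi_n^0|^2\Bigr)^{3/2}\gtrsim KL^{3/2}.
\]
Lemma \ref{lem:transfer}(i) would give $KL^{3/2}\lesssim KL+L^22^L$. Letting first $K\to\infty$ and then $L\to\infty$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:besov} for $\beta<3$]
Take the coefficients of Step 3 above with $p=m=1$. Then $\|\gamma_n^0\xi_n^0\|_1=\E|\xi_1^0|>0$ for every $n$, while $\|Z^1\|_1\le2$ and $\|Z^2\|_1\le N$. By Lemma \ref{lem:transfer}(ii), the estimate \eqref{eq:besov} implies $N^{1/\beta}\lesssim N^{1/3}$ for all $N$. Hence it can hold only if $\beta\ge3$.
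\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb} L.~Ambrosio. Transport equation and Cauchy problem for $BV$ vector fields. \emph{Invent. Math.} 158 (2004), 227--260.

\bibitem{Aus} P.~Auscher. Kinetic transfer of regularity in any dimension from uncertainty inequalities on the real line. arXiv:2611.30703.

\bibitem{AIN} P.~Auscher, C.~Imbert and L.~Niebel. Weak solutions to Kolmogorov--Fokker--Planck equations: regularity, existence and uniqueness. arXiv:2403.17464.

\bibitem{AN} P.~Auscher and L.~Niebel. Kinetic Sobolev spaces. arXiv:2603.17491.

\bibitem{Bou} F.~Bouchut. Hypoelliptic regularity in kinetic equations. \emph{J. Math. Pures Appl.} 81 (2002), 1135--1159.

\bibitem{BB} J.~Bourgain and H.~Brezis. New estimates for the Laplacian, the div-curl, and related Hodge systems. \emph{C. R. Math. Acad. Sci. Paris} 338 (2004), 539--543.

\bibitem{BG} D.~L.~Burkholder and R.~F.~Gundy. Extrapolation and interpolation of quasi-linear operators on martingales. \emph{Acta Math.} 124 (1970), 249--304.

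\bibitem{CKN} J.~Cheeger, B.~Kleiner and A.~Naor. Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$. \emph{Acta Math.} 207 (2011), 291--373.

\bibitem{CFM} S.~Conti, D.~Faraco and F.~Maggi. A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions. \emph{Arch. Ration. Mech. Anal.} 175 (2005), 287--300.

\bibitem{DW} C.~De~Lellis and M.~Westdickenberg. On the optimality of velocity averaging lemmas. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 1075--1085.

\bibitem{DiB} E.~DiBenedetto. \emph{Degenerate Parabolic Equations}. Springer, 1993.

\bibitem{DMNZ} H.~Dietert, C.~Mouhot, L.~Niebel and R.~Zacher. Critical trajectories in kinetic geometry. arXiv:2508.14868.

\bibitem{DNZ} H.~Dietert, L.~Niebel and R.~Zacher. Nonlinear kinetic diffusion equations with $p$-growth. arXiv:2605.18521.

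\bibitem{FS} C.~Fefferman and E.~M.~Stein. Some maximal inequalities. \emph{Amer. J. Math.} 93 (1971), 107--115.

\bibitem{GP} F.~Golse and B.~Perthame. Optimal regularizing effect for scalar conservation laws. \emph{Rev. Mat. Iberoam.} 29 (2013), 1477--1504.

\bibitem{Gra1} L.~Grafakos. \emph{Classical Fourier Analysis}, third edition. Springer, 2014.

\bibitem{Gra2} L.~Grafakos. \emph{Modern Fourier Analysis}, third edition. Springer, 2014.

\bibitem{Hed} L.~I.~Hedberg. On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{Hor} L.~H\"ormander. Hypoelliptic second order differential equations. \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{KSW} K.~Kazaniecki, D.~Stolyarov and M.~Wojciechowski. Anisotropic Ornstein noninequalities. \emph{Anal. PDE} 10 (2017), 351--366.

\bibitem{Kol} A.~Kolmogoroff. Zuf\"allige Bewegungen (zur Theorie der Brownschen Bewegung). \emph{Ann. of Math.} 35 (1934), 116--117.

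\bibitem{NY} A.~Naor and R.~Young. Foliated corona decompositions. \emph{Acta Math.} 229 (2022), 55--200.

\bibitem{Nie} L.~Niebel. Transfer of regularity by kinetic mollification along critical trajectories. arXiv:2605.13582.

\bibitem{Orn} D.~Ornstein. A non-inequality for differential operators in the $L_1$ norm. \emph{Arch. Ration. Mech. Anal.} 11 (1962), 40--49.

\bibitem{Sto} D.~Stolyarov. Fractional integration of summable functions: Maz'ya's $\Phi$-inequalities. arXiv:2109.08014.

\bibitem{Zhu} Y.~Zhu. Averaging lemmas and hypoellipticity. arXiv:2312.03398.

\end{thebibliography}

\end{document}
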